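\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight asymptotic bounds for independent domination of regular graphs with a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $\gamma(G)$ be the smallest size of a dominating set, and let $i(G)$ be the smallest size of an independent dominating set.

Cho, Choi, Kwon, and Park found the best upper bound on $i(G)/|V(G)|$ for cubic graphs with no $4$-cycle. We solve the corresponding problem asymptotically for large degree and an arbitrary forbidden subgraph. For every bipartite graph $H$ containing a cycle, we define an explicit constant $c(H)$ and prove that every $H$-free $k$-regular graph $G$ satisfies $i(G)\le (c(H)+o(1))\frac{\ln k}{k}|V(G)|$. The constant is best possible for every such $H$. For example, $c(K_{s,t})=s-1$ for $2\le s\le t$, and $c(C_{2\ell})=\ell/2$. When $H$ is $2$-connected, we also show that the supremum of $i(G)/\gamma(G)$ over $H$-free $k$-regular graphs is $(c(H)+o(1))\ln k$.
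\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A set $S$ of vertices is \emph{dominating} if every vertex lies in $S$ or has a neighbor in $S$. The \emph{domination number} $\gamma(G)$ is the least size of such a set in $G$. The \emph{independent domination number} $i(G)$ is the least size of a dominating set that is independent, or equivalently, of a maximal independent set. See~\cite{GH} for a survey.

For $k$-regular graphs, the two parameters can be far apart. The domination number is at most $(1+o(1))\frac{\ln k}{k}|V(G)|$, whereas Rosenfeld's bound $i(G)\le \frac12|V(G)|$ is attained by $K_{k,k}$~\cite{Ros}. For connected graphs other than $K_{k,k}$ with $k\ge3$, Cho, Choi, and Park~\cite{CCP} proved that $i(G)\le\frac{k-1}{2k-1}|V(G)|$. For connected cubic graphs on more than ten vertices, Bre\v{s}ar, Dravec, and Henning~\cite{BDH} lowered the constant to $\frac38$.

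Better bounds hold when a subgraph is forbidden. We call $G$ \emph{$H$-free} if no subgraph of $G$ is isomorphic to $H$. Cho, Choi, Kwon, and Park settled the case $k=3$ and $H=C_4$.

\begin{theorem}[\cite{CCKP}]\label{thm:cubic}
Every $C_4$-free cubic graph $G$ satisfies $i(G)\le\frac5{14}|V(G)|$, and the constant is best possible.
\end{theorem}

Their work was motivated by a conjecture of Verstra\"ete, whose analogue for $\gamma(G)$ was recently proved by Cheng, Shen, and Zhang~\cite{CSZ}.

\begin{conjecture}[see~\cite{GH}]\label{conj}
Every cubic graph $G$ of girth at least $6$ satisfies $i(G)\le\frac13|V(G)|$.
\end{conjecture}

For general $k$, the closest earlier result is due to Harutyunyan, Horn, and Verstra\"ete.

\begin{theorem}[\cite{HHV}]\label{thm:hhv}
There is a constant $C$ such that every $k$-regular graph $G$ of girth at least $5$ satisfies $i(G)\le\frac{\ln k+C}{k}|V(G)|$.
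\end{theorem}

These results raise a general question: how large can $i(G)/|V(G)|$ be for an $H$-free $k$-regular graph? If $H$ is not bipartite, then $K_{k,k}$ shows that the answer is $\frac12$. If $H$ is a forest, then there are no such graphs for large $k$. We treat all remaining graphs $H$.

Let $r$ and $r'$ be positive integers. The \emph{$(r,r')$-blow-up} of a bipartite graph is obtained by replacing each vertex of the first part by an independent set of size $r$, each vertex of the second part by an independent set of size $r'$, and each edge by a complete bipartite graph. For a bipartite graph $H$ containing a cycle, define
\[
c(H)=\max\left\{\frac{r+r'}{2}\ :\ \text{the $(r,r')$-blow-up of every tree is $H$-free}\right\}.
\]
The pair $(1,1)$ always qualifies. If $H\subseteq K_{s,t}$, then blow-ups of stars show that every qualifying pair has $r,r'\le s-1$, so the maximum exists. Here is the main result.

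\begin{theorem}\label{thm:main}
Let $H$ be a bipartite graph containing a cycle. As $k\to\infty$, every $H$-free $k$-regular graph $G$ satisfies
\[
i(G)\le (c(H)+o(1))\frac{\ln k}{k}|V(G)|.
\]
No smaller constant can replace $c(H)$. If $H$ is $2$-connected, then the bound is asymptotically attained for all large $k$.
\end{theorem}

The constant is easy to compute in the two most familiar cases.
\begin{itemize}
\item For $2\le s\le t$, we have $c(K_{s,t})=s-1$. Indeed, in an $(s-1,s-1)$-blow-up of a tree, any $s$ vertices have at most $s-1$ common neighbors.
\item For $\ell\ge2$, we have $c(C_{2\ell})=\ell/2$. The $(2,2)$-blow-up of a long path contains $C_{2\ell}$. Every cycle in an $(r,1)$-blow-up of a tree lies in a complete bipartite subgraph with a part of size $r$, so $(r,1)$ qualifies exactly when $r\le\ell-1$.
\end{itemize}
The dependence on $H$ contrasts with the bound $(1+o(1))\frac{k}{\ln k}$ on the chromatic number of $H$-free graphs with maximum degree $k$, which Anderson, Bernshteyn, and Dhawan~\cite{ABD} proved for every bipartite $H$.

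For complete bipartite $H$, we obtain a stronger statement that does not need regularity and has a constant error term. Like the subcubic version of Theorem~\ref{thm:cubic} in~\cite{CCKP}, it assigns to each vertex a weight determined by its degree.

\begin{theorem}\label{thm:weighted}
For $2\le s\le t$, there is a constant $C$ such that every $K_{s,t}$-free graph $G$ with maximum degree at most $\Delta$, where $\Delta\ge1$ is an integer, satisfies
\[
i(G)\le\bigl((s-1)\ln\Delta+C\bigr)\sum_{v\in V(G)}\Delta^{-d(v)/\Delta}.
\]
\end{theorem}

For $k$-regular graphs, the bound reads $\frac{(s-1)\ln k+C}{k}|V(G)|$. The case $s=2$ extends Theorem~\ref{thm:hhv} to all $K_{2,t}$-free graphs, and in particular to $C_4$-free graphs.

We also consider the ratio $i(G)/\gamma(G)$. Knor, \v{S}krekovski, and Tepeh~\cite{KST} proved that it is at most $k/2$ for $k$-regular graphs with $k\ge3$; see also~\cite{BV}. It is at most $\frac54$ for $C_4$-free cubic graphs~\cite{CCKP}. Forbidding a bipartite graph makes the growth in $k$ logarithmic.

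\begin{theorem}\label{thm:ratio}
If $H$ is a $2$-connected bipartite graph, then the supremum of $i(G)/\gamma(G)$ over all $H$-free $k$-regular graphs $G$ is $(c(H)+o(1))\ln k$.
\end{theorem}

These theorems concern large degree. They do not improve Theorem~\ref{thm:cubic}, and they do not settle Conjecture~\ref{conj}. They also leave the following open.

\begin{question}
Is the supremum of $i(G)/|V(G)|$ over $C_4$-free $k$-regular graphs equal to $\frac{\ln k+O(1)}{k}$?
\end{question}

As in~\cite{HHV}, the upper bounds use the semi-random method. The device of equalizing survival probabilities is standard; see~\cite{MR}. Treating vertices of large codegree separately is an idea used in~\cite{ABD}, and the induction on a weighted inequality is modeled on~\cite{CCKP}. We do not maintain lower bounds on the degrees. Instead, we use an exponential weight whose expectation barely grows, except when a chosen vertex removes almost all of another vertex's neighborhood at once. The frequency of this exception produces $c(H)$.

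Section~\ref{sec:upper} proves Theorem~\ref{thm:weighted} and the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:ratio} gives the constructions and proves Theorem~\ref{thm:ratio}.

We use the following notation. For a vertex $v$ and a vertex set $A$, let $N_A(v)=N(v)\cap A$ and $d_A(v)=|N_A(v)|$. Let $N(A)$ be the set of vertices with a neighbor in $A$. For a positive integer $\Delta$, a set $A$ is \emph{$\Delta$-bounded} if $G[A]$ has maximum degree at most $\Delta$.

\section{Independent domination versus number of vertices}\label{sec:upper}

Fix $2\le s\le t$ and $0<\eta\le\frac1{2s}$. Let $G$ be a $K_{s,t}$-free graph, and let $A$ be a $\Delta$-bounded set. The \emph{weight} of a vertex $v$ of $G$ is
\[
w_{A,\Delta}(v)=\Delta^{-\min\{d_A(v),\Delta\}/\Delta},
\]
and the weight of a set is the sum of the weights of its vertices. Every weight lies between $1/\Delta$ and $1$. Hence, if $A\subseteq U$, then
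\begin{equation}\label{eq:size}
|A|\le|U|\le\Delta\, w_{A,\Delta}(U).
\end{equation}

Let $B\subseteq A$ with $|B|\le\Delta$. A vertex $z\in A$ \emph{swallows} $B$ if it has more than $(1-\eta)\Delta$ neighbors in $B$. Any $s$ such vertices would have more than $(1-s\eta)\Delta\ge\Delta/2$ common neighbors. Therefore,
\begin{equation}\label{eq:swallow}
\text{if $\Delta\ge2t$, then at most $s-1$ vertices swallow $B$.}
\end{equation}
For $v\in A$, let $m(v)$ be the number of vertices that swallow $N_A(v)$, and let $T(v)$ consist of these vertices together with $v$. Note that $z\in T(v)$ if and only if $v\in T(z)$, and in that case $|N_A(v)\setminus N_A(z)|\le\eta\Delta$. If $m(v)>0$, then $d_A(v)>(1-\eta)\Delta$, so $v$ swallows $N_A(v)$. Thus $|T(v)|\le s-1$ whenever $\Delta\ge2t$.

The constant $c(H)$ enters through the average of $m(v)$.

\begin{lemma}\label{lem:twins}
Let $H\subseteq K_{s,t}$ contain a cycle, and let $\delta>0$. There are $\eta\in(0,\frac1{2s}]$ and $\Delta_0\ge2t$ such that, for $\Delta\ge\Delta_0$, every $\Delta$-bounded set $A$ in an $H$-free graph satisfies
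\[
\sum_{v\in A}m(v)\le(c(H)+\delta)|A|.
\]
\end{lemma}

\begin{proof}
Call an edge $uv$ of $G[A]$ \emph{complete} if every vertex of $T(u)$ is adjacent to every vertex of $T(v)$. If $uv$ is not complete, choose nonadjacent $u'\in T(u)$ and $v'\in T(v)$, possibly equal. Then either $u\in N_A(v)\setminus N_A(v')$ or $v'\in N_A(u)\setminus N_A(u')$. Choosing $v,v',u$ in this order, we see that the first case covers at most $s\eta\Delta|A|$ edges. Choosing $u,u',v',v$ in this order, we see that the second covers at most $s^2\eta\Delta|A|$ edges. So at most $2s^2\eta\Delta|A|$ edges are not complete.

Let $r,r'\le s-1$ satisfy $r+r'>2c(H)$, and fix a tree $S$ whose $(r,r')$-blow-up contains $H$. Suppose that more than $s^2|V(S)||A|$ complete edges $uv$ have $|T(u)|=r$ and $|T(v)|=r'$. These edges contain a subgraph with minimum degree greater than $s^2|V(S)|$. Each set $T(x)$ meets $T(y)$ for at most $s^2$ vertices $y$. We can therefore embed $S$ greedily in this subgraph so that the sets $T(x)$ of the embedded vertices are pairwise disjoint, with size $r$ on the first part of $S$ and size $r'$ on the second. This gives a copy of $H$, a contradiction.

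Consequently, there is a constant $C_1$, depending only on $H$ and $s$, such that at most $C_1|A|$ complete edges $uv$ have $|T(u)|+|T(v)|>2c(H)$. Since $G[A]$ has at most $\Delta|A|/2$ edges,
\begin{align*}
(1-\eta)\Delta\sum_{v\in A}m(v)&\le\sum_{v\in A}|T(v)|\,d_A(v)=\sum_{uv\in E(G[A])}\bigl(|T(u)|+|T(v)|\bigr)\\
&\le c(H)\Delta|A|+2s(2s^2\eta\Delta+C_1)|A|.
\end{align*}
It remains to take $\eta$ small and $\Delta_0$ large.
\end{proof}

We need one concentration inequality. Suppose that finitely many sets, each of size at most $M$, are selected independently at random, and let $Q$ be the size of the union of the selected sets. Deselecting one set lowers $Q$ by at most $M$, and these decreases sum to at most $Q$. Thus $Q/M$ is a self-bounding function, and the lower-tail inequality of Boucheron, Lugosi, and Massart~\cite{BLM} gives
\begin{equation}\label{eq:blm}
\Pr(Q\le\E Q-x)\le\exp\left(-\frac{x^2}{2M\,\E Q}\right)\qquad(x>0).
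\end{equation}

In the next statement, $U$ is the set of vertices still to be accounted for, and $A$ is the set of vertices that may still be chosen. Put $a=\frac{\eta}{2t}$.

\begin{keylemma}
Let $0\le\mu\le s-1$ and $\Delta_0\ge2t$. There is a constant $D=D(s,t,\eta,\Delta_0)$ with the following property. Suppose that $G$ is $K_{s,t}$-free, and that $\sum_{v\in A}m(v)\le\mu|A|$ for every $\Delta\ge\Delta_0$ and every $\Delta$-bounded set $A$. Then for every positive integer $\Delta$, every $\Delta$-bounded set $A$, and every vertex set $U\supseteq A$, there is an independent set $J\subseteq A$ such that
\begin{equation}\label{eq:key}
|U\setminus N(J)|\le K(\Delta)\,w_{A,\Delta}(U)-(s-1-\mu)\frac{\ln\Delta}{\Delta}|A|,
\end{equation}
where $K(\Delta)=(s-1)\ln\Delta+D(2-\Delta^{-a/10})$.
\end{keylemma}

We prove this by induction on $\Delta$. If $\Delta\le D$, then by~\eqref{eq:size} the right side of~\eqref{eq:key} is at least $Dw_{A,\Delta}(U)\ge|U|$, so $J=\emptyset$ works.

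Now let $\Delta>D$. All constants hidden by $O(\cdot)$ depend only on $s,t,\eta$, and not on $D$. We take $D\ge\Delta_0$ large enough for the estimates below to hold for all $\Delta>D$. Define
\[
\eps=\Delta^{-a/5},\quad p=\frac{\eps}{\Delta},\quad
\Delta'=\lceil(1-\eps+2\eps^2)\Delta\rceil,\quad
\lambda=\frac{\ln\Delta}{\Delta},\quad \lambda'=\frac{\ln\Delta'}{\Delta'}.
\]
Since $1/\Delta\le\eps^2$, we have $\Delta'<\Delta$ and
\begin{equation}\label{eq:delta}
\Delta'=(1-\eps)(1+O(\eps^2))\Delta,\qquad \ln\Delta'=\ln\Delta-\eps+O(\eps^2).
\end{equation}
It follows that
\begin{equation}\label{eq:lambda}
(1-\eps)\lambda'+p=\lambda+O(\eps^2\lambda),\qquad \lambda'\Delta\le\ln\Delta+1.
\end{equation}

We perform one random step. Each vertex $z\in A$ is an \emph{item} with \emph{target} $\Gamma(z)=N_A(z)\cup T(z)$. Each $u\in A$ lies in at most $\Delta+s$ of these targets. Add dummy items with target $\{u\}$ until $u$ lies in exactly $\Delta+s$ targets. Activate every item independently with probability $p$, and let $R$ be the set of activated items. Put
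\begin{align*}
J_0&=\{z\in R\cap A: z\text{ has no neighbor in }R\cap A\},\\
A^*&=A\setminus\bigcup_{z\in R}\Gamma(z),\\
A'&=\{u\in A^*: d_{A^*}(u)\le\Delta'\}.
\end{align*}
For each $v\in U$, fix in advance a set $B_v\subseteq N_A(v)$ of size $\min\{d_A(v),\Delta\}$. Let $L$ be the set of vertices $v\in U$ for which an activated vertex swallows $B_v$, and let
\[
U'=U\setminus(L\cup N(J_0)).
\]
If $v\in A$, then $B_v=N_A(v)$. So if $v\in A\cap L$, then $v\in T(z)\subseteq\Gamma(z)$ for some $z\in R$, and $v\notin A^*$. Also, $A^*$ avoids $J_0\cup N(J_0)$. Thus $A'$ is a $\Delta'$-bounded subset of $U'$, and $J_0\cup J'$ is independent for every independent set $J'\subseteq A'$. Moreover,
\begin{equation}\label{eq:split}
|U\setminus N(J_0\cup J')|\le|L|+|U'\setminus N(J')|.
\end{equation}
Write $w=w_{A,\Delta}$ and $w'=w_{A',\Delta'}$.

Given $B\subseteq A$ with $|B|\le\Delta$, put $b(z)=|\Gamma(z)\cap B|$ for each item $z$. Then $\sum_zb(z)=(\Delta+s)|B|$. Call $z$ \emph{heavy} for $B$ if $b(z)>\Delta^{1-a}$, and \emph{light} otherwise.

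\begin{claim}\label{clm:heavy}
The number of heavy items for $B$ is $O(\Delta^{\eta/2})$.
\end{claim}

\begin{proof}
A heavy item is a vertex with at least $\Delta^{1-a}-s$ neighbors in $B$. Each $t$-subset of $B$ has at most $s-1$ common neighbors. Hence the number of heavy items is at most
\[
(s-1)\binom{\Delta}{t}\Big/\binom{\lfloor\Delta^{1-a}\rfloor-s}{t}=O(\Delta^{at})=O(\Delta^{\eta/2}).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:tail}
If $B\subseteq A$ and $|B|\le\Delta$, then $\Pr(|B\cap A^*|>\Delta')\le\Delta^{-3}$.
\end{claim}

\begin{proof}
Let $Q$ be the number of vertices of $B$ that lie in the target of an activated light item. Each vertex of $B$ lies in some activated target with probability at least $1-e^{-\eps}\ge\eps-\eps^2/2$. By Claim~\ref{clm:heavy},
\[
(\eps-\eps^2/2)|B|-O(\eps\Delta^{\eta/2})\le\E Q\le p(\Delta+s)|B|\le2\eps\Delta.
\]
If $|B\cap A^*|>\Delta'$, then $Q<|B|-\Delta'$, and so
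\[
\E Q-Q>\Delta'-(1-\eps+\eps^2/2)|B|-O(\eps\Delta^{\eta/2})\ge\eps^2\Delta.
\]
By~\eqref{eq:blm} with $M=\Delta^{1-a}$, this has probability at most
\[
\exp(-\eps^3\Delta^a/4)=\exp(-\Delta^{2a/5}/4)\le\Delta^{-3}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:counts}
The following hold:
\begin{itemize}
\item[\rm(i)] $\E|A'|/\Delta'\ge(1-O(\eps^2))|A|/\Delta$.
\item[\rm(ii)] $\E|L|\le(s-1)\eps\,w(U)-(s-1-\mu)\eps|A|/\Delta$.
\end{itemize}
\end{claim}

\begin{proof}
(i): Apply Claim~\ref{clm:tail} to $N_A(u)$. Each $u\in A$ belongs to $A'$ with probability at least $(1-p)^{\Delta+s}-\Delta^{-3}\ge1-\eps-O(\eps^2)$. Now use~\eqref{eq:delta}.

(ii): By~\eqref{eq:swallow} and the hypothesis on $\mu$,
\[
\E|L|\le p\bigl(\mu|A|+(s-1)|U\setminus A|\bigr)=p\bigl((s-1)|U|-(s-1-\mu)|A|\bigr).
\]
Now use~\eqref{eq:size}.
\end{proof}

The main estimate says that the expected total weight barely increases.

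\begin{claim}\label{clm:weight}
$\E\,w'(U')\le\bigl(1+O(\eps^2\ln^2\Delta)\bigr)w(U)$.
\end{claim}

\begin{proof}
Fix $v\in U$, and let $B=B_v$, so that $w(v)=e^{-\lambda|B|}$. We bound the expected contribution of $v$ to $w'(U')$.

Let $\mathcal O$ be the event that $|B\cap A^*|>\Delta'$ or that some $u\in B$ has more than $\Delta'$ neighbors in $A^*$. By Claim~\ref{clm:tail}, $\Pr(\mathcal O)\le(\Delta+1)\Delta^{-3}=O(\eps^2)w(v)$. Since $w'(v)\le1$, this event contributes $O(\eps^2)w(v)$.

Define $\tilde b(z)=0$ if $z$ is a vertex that swallows $B$, and $\tilde b(z)=b(z)$ for every other item. Let $\xi=\sum_{z\in R}\tilde b(z)$. Suppose that $v\in U'$ and that $\mathcal O$ does not occur. No activated vertex swallows $B$, so $|B\cap A^*|\ge|B|-\xi$. Also, $B\cap A^*$ is a subset of $A'$ of size at most $\Delta'$. Hence
\[
w'(v)\le e^{-\lambda'|B|}e^{\lambda'\xi}.
\]
Furthermore, $v$ has no neighbor in $J_0$. So either $R\cap B=\emptyset$, or there are $u\in R\cap B$ and $u'\in R\cap N_A(u)$.

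Put $\phi(z)=p(e^{\lambda'\tilde b(z)}-1)\ge0$ and $\Phi=\sum_z\phi(z)$. By the independence of the activations,
\begin{align*}
\E\bigl[e^{\lambda'\xi}\mathbf 1_{R\cap B=\emptyset}\bigr]&\le(1-p)^{|B|}e^{\Phi},\\
\E\bigl[e^{\lambda'\xi}\mathbf 1_{u,u'\in R}\bigr]&\le(p+\phi(u))(p+\phi(u'))e^{\Phi}.
\end{align*}
There are at most $\Delta$ choices of $u$, and at most $\Delta$ choices of $u'$ for each $u$. Thus the expected contribution of $v$ outside $\mathcal O$ is at most
\begin{equation}\label{eq:moment}
e^{-\lambda'|B|+\Phi}\bigl(e^{-p|B|}+(\eps+\Phi)^2\bigr).
\end{equation}

It remains to estimate $\Phi$. For a light item, $\lambda'b(z)\le\lambda'\Delta^{1-a}\le1$. Using $e^y-1\le y+y^2$ for $0\le y\le1$, we find that the light items contribute at most
\[
p\lambda'(1+\lambda'\Delta^{1-a})(\Delta+s)|B|
=\eps\lambda'|B|+O(\eps\Delta^{-a}\ln^2\Delta)=\eps\lambda'|B|+O(\eps^2).
\]
Every item satisfies $\tilde b(z)\le(1-\eta)\Delta+s$, so~\eqref{eq:lambda} gives $\phi(z)=O(p\Delta^{1-\eta})=O(\eps\Delta^{-\eta})$. By Claim~\ref{clm:heavy}, the heavy items contribute $O(\eps\Delta^{-\eta/2})=O(\eps^2)$ in total. Therefore $\Phi\le\eps\lambda'|B|+O(\eps^2)$, and in particular $\Phi=O(\eps\ln\Delta)$.

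Since $p|B|\le\eps$, the quantity~\eqref{eq:moment} is at most
\[
\exp\Bigl(-\bigl((1-\eps)\lambda'+p\bigr)|B|+O(\eps^2\ln^2\Delta)\Bigr).
\]
By~\eqref{eq:lambda}, this is $\bigl(1+O(\eps^2\ln^2\Delta)\bigr)w(v)$. Summing over $v\in U$ proves the claim.
\end{proof}

\begin{proof}[Completion of the proof of the Key Lemma]
Put $\nu=s-1-\mu$. For each outcome of the random step, apply the induction hypothesis to $\Delta',A',U'$ to obtain $J'$. By~\eqref{eq:split}, the independent set $J=J_0\cup J'$ satisfies
\[
|U\setminus N(J)|\le|L|+K(\Delta')w'(U')-\nu\lambda'|A'|.
\]
Take expectations and apply Claims~\ref{clm:counts} and~\ref{clm:weight}. Using~\eqref{eq:size}, \eqref{eq:delta}, and $K(\Delta')=O(D\ln\Delta)$, we get
\[
\E|U\setminus N(J)|\le\bigl((s-1)\eps+K(\Delta')+O(D\eps^2\ln^3\Delta)\bigr)w(U)-\nu\lambda|A|.
\]
Since $\Delta^{-a/10}=\sqrt\eps$ and $\ln(\Delta/\Delta')\ge\eps/2$, we have $(\Delta')^{-a/10}-\Delta^{-a/10}\ge a\eps^{3/2}/20$. Together with~\eqref{eq:delta}, this gives
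\[
(s-1)\eps+K(\Delta')\le K(\Delta)-\frac{Da}{20}\eps^{3/2}+O(\eps^2).
\]
As $\sqrt\eps\ln^3\Delta\to0$, the negative term absorbs both error terms once $\Delta$ exceeds a threshold depending only on $s,t,\eta$. Hence some outcome satisfies~\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted} and the upper bound in Theorem~\ref{thm:main}]
A maximal independent set containing $J$ avoids $N(J)$. Hence $i(G)\le|V(G)\setminus N(J)|$ for every independent set $J$.

For Theorem~\ref{thm:weighted}, take $\eta=\frac1{2s}$, $\mu=s-1$, and $\Delta_0=2t$. The hypothesis of the Key Lemma holds by~\eqref{eq:swallow}. Its conclusion for $A=U=V(G)$ gives the theorem with $C=2D$.

For Theorem~\ref{thm:main}, choose $s\le t$ with $H\subseteq K_{s,t}$, and fix $\delta>0$. Take $\eta$ and $\Delta_0$ from Lemma~\ref{lem:twins}, and let $\mu=\min\{c(H)+\delta,s-1\}$. Apply the Key Lemma with $\Delta=k$ and $A=U=V(G)$. Every vertex has weight $1/k$, so
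\[
i(G)\le\frac{\mu\ln k+2D}{k}|V(G)|.
\]
Since $\delta$ is arbitrary and $D$ does not depend on $k$, the upper bound follows.
\end{proof}

\section{Independent domination versus domination}\label{sec:ratio}

We now construct the extremal graphs. Fix $H$ and a pair $(r,r')$ attaining $c(H)$, and put $\ell=|V(H)|$. Also fix $0<\delta<1$. We begin with a bipartite graph of large girth that is hard to dominate even approximately. The first-moment approach is the usual one for domination in random regular graphs; compare~\cite{AW}.

\begin{lemma}\label{lem:base}
Let $d$ be sufficiently large, and put $\theta=(1-\delta)\frac{\ln d}{d}$. For some positive integer $q$, there is a bipartite graph $G_0$ with parts $X$ and $Y$ such that:
\begin{itemize}
\item[\rm(i)] $|X|=r'q$ and $|Y|=rq$, the vertices of $X$ have degree $rd$, and those of $Y$ have degree $r'd$;
\item[\rm(ii)] $G_0$ has girth greater than $\ell$;
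\item[\rm(iii)] if $S$ is a subset of one part, and $W$ is the set of vertices in the other part with no neighbor in $S$, then $|S|\ge\theta(q-d^{1-\delta/2}|W|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Split $X$ into sets $X_1,\dots,X_{r'}$ and $Y$ into sets $Y_1,\dots,Y_r$, all of size $q$. Between every $X_i$ and $Y_j$, place $d$ independent uniformly random perfect matchings. The resulting multigraph satisfies (i).

Fix $S\subseteq X$ with $|S|\le\theta q$, and put $\theta_i=|S\cap X_i|/q$. Expose the matchings meeting $Y_1$ one at a time. A matching from $X_i$ joins $S$ to a uniformly random subset of $Y_1$ of size $\theta_iq$. If $u$ vertices of $Y_1$ have no neighbor in $S$ before this step, then the number $u'$ after it is hypergeometric. Hoeffding~\cite[Theorem~4]{Hoe} showed that the expectation of a convex function of a sample sum without replacement is at most the corresponding expectation with replacement. Hence
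\[
\E z^{u'}\le\bigl(1-(1-\theta_i)(1-z)\bigr)^u\qquad(0<z\le1).
\]
Iterating, we see that the final number $u^*$ satisfies $\E z^{u^*}\le(1-\pi(1-z))^q$, where
\[
\pi=\prod_i(1-\theta_i)^d\ge(1-\theta)^d\ge\tfrac12d^{-1+\delta}.
\]
Markov's inequality with $z=1/e$ gives, for large $d$,
\[
\Pr\bigl(u^*\le2qd^{-1+\delta/2}\bigr)\le\exp\bigl(-\tfrac14qd^{-1+\delta}\bigr).
\]
There are at most $(er'/\theta)^{\theta q}=\exp(O(q\ln^2d/d))$ choices of $S$. The same argument applies to subsets of $Y$. Thus, with probability tending to $1$ as $q\to\infty$, every subset of one part of size at most $\theta q$ leaves at least $2qd^{-1+\delta/2}$ vertices of the other part without a neighbor in it.

Call a cycle \emph{short} if its length is at most $\ell$, counting parallel edges as $2$-cycles. The expected number of short cycles is bounded independently of $q$. So, for large $q$, some outcome has the preceding property and a bounded number of short cycles.

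Take an edge $xy$ on a short cycle. Choose an edge $x'y'$ of the same matching that lies on no short cycle and is at distance greater than $\ell$ from $xy$. Replace these two edges by $xy'$ and $x'y$. A new short cycle would yield either a path of length less than $\ell$ between the two old edges, or a short cycle through $x'y'$. Hence the number of short cycles decreases. A bounded number of such replacements gives (ii).

These replacements change each set $W$ by a bounded number of vertices. For large $q$, we therefore have $|W|\ge qd^{-1+\delta/2}$ whenever $|S|\le\theta q$. This implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio} and the lower bounds in Theorem~\ref{thm:main}]
In each of two cases, we construct a graph $F$ of girth greater than $\ell$ with vertex partition $X\cup Y\cup Z$, where $F[X\cup Y]$ is a disjoint union of copies of $G_0$. We obtain $G$ from $F$ by replacing each vertex of $X$ by $r$ nonadjacent twins and each vertex of $Y$ by $r'$ nonadjacent twins. The vertices of $Z$ remain single. Let $M$ be $q$ times the number of copies of $G_0$, so that $|X|=r'M$ and $|Y|=rM$. Asymptotic notation refers to $k\to\infty$, with $H$ and $\delta$ fixed.

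\smallskip\noindent\textbf{(Case 1)} Suppose that $H$ is arbitrary and $k=rr'd$. Take $F=G_0$ and $Z=\emptyset$. Then $G$ is $k$-regular. A copy of $H$ in $G$ would project onto a forest in $F$, so $H$ would lie in an $(r,r')$-blow-up of a tree. Hence $G$ is $H$-free.

\smallskip\noindent\textbf{(Case 2)} Suppose that $H$ is $2$-connected and $k$ is any large integer. Put
\[
d=\left\lfloor\frac{k-1}{rr'}\right\rfloor,\quad \rho=k-rr'd,\quad
g=\left\lfloor\frac{k-k/\ln k}{2rr'}\right\rfloor,\quad h=k-2rr'g.
\]
Then $1\le\rho\le rr'$ and $h=(1+o(1))k/\ln k$. By a theorem of Bollob\'as~\cite{Bol}, there is an $h$-regular graph $G_1$ of girth greater than $\ell$ whose independence number is at most $\frac{2\ln h}{h}|V(G_1)|$.

Start with $g|V(G_1)|$ copies of $G_0$. For each $j\in\{1,\dots,\rho\}$, add $q$ copies of $G_1$, and let $Z_j$ be their vertex set. Thus $|Z_j|=M/g$. Join each vertex of $X\cup Y$ to exactly one vertex of each $Z_j$, so that every vertex of $Z_j$ receives $r'g$ edges from $X$ and $rg$ edges from $Y$. Call these edges \emph{links}, and let $Z=Z_1\cup\dots\cup Z_\rho$.

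To raise the girth, let $\Lambda$ be the set of links, and pass to the following cover. Its vertices are the pairs $(u,x)$, where $u$ is a vertex and $x\in\mathbb F_2^\Lambda$. If $uv$ is not a link, join $(u,x)$ to $(v,x)$. If $uv$ is a link, join $(u,x)$ to $(v,x+\mathbf e_{uv})$, where $\mathbf e_{uv}$ is the corresponding unit vector. The cover consists of more copies of $G_0$ and $G_1$, with the same numbers of links of each kind at every vertex.

Consider the loopless multigraph obtained by contracting all copies of $G_0$ and $G_1$. A cycle in the new contracted multigraph projects to a closed non-backtracking walk in the old one that uses every link an even number of times. So the girth of the contracted multigraph at least doubles. Repeat until it exceeds $\ell$, and call the resulting uncontracted graph $F$. Then $F$ has girth greater than $\ell$. We keep the notation $X,Y,Z_j,Z,M$ for $F$; the relation $|Z_j|=M/g$ still holds.

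Since $rr'd+\rho=h+2rr'g=k$, the graph $G$ is $k$-regular. A copy of $H$ in $G$ would project onto a tree in $F$. As $H$ has no cut vertex, every vertex of $Z$ in this tree is a leaf. Regard a leaf attached to $X$ as a new vertex of $Y$, and a leaf attached to $Y$ as a new vertex of $X$. Then $H$ lies in an $(r,r')$-blow-up of a tree, a contradiction. Hence $G$ is $H$-free.

\smallskip
In both cases, $|V(G)|=(2+o(1))rr'M$ and $\theta=(1-\delta+o(1))rr'\frac{\ln k}{k}$. We show that every independent dominating set $I$ of $G$ satisfies
\begin{equation}\label{eq:lower}
|I|\ge(1-o(1))(r+r')\theta M=(1-\delta-o(1))\,c(H)\frac{\ln k}{k}|V(G)|.
\end{equation}
We may assume that $|I|\le(r+r')\theta M$. If a vertex belongs to $I$, then its twins have no neighbor in $I$, so they also belong to $I$. Thus $I\setminus Z$ is the union of the twin classes of some sets $S_X\subseteq X$ and $S_Y\subseteq Y$, and $|I|\ge r|S_X|+r'|S_Y|$.

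Let $W$ be the set of vertices of $Y$ with no neighbor in $S_X$. Each vertex of $W$ lies in $S_Y$ or has a neighbor in $I\cap Z$. The latter does not occur in Case~1. In Case~2, the choice of $G_1$ gives $|I\cap Z|\le\frac{2\ln h}{h}\cdot\frac{\rho M}{g}$, and every vertex of $Z$ has $rg$ neighbors in $Y$. In either case, $|W|=O(M\ln^2k/k)$. Summing Lemma~\ref{lem:base}(iii) over the copies of $G_0$, we obtain
\[
|S_X|\ge\theta(M-d^{1-\delta/2}|W|)=(1-o(1))\theta M.
\]
The same bound holds for $S_Y$, which proves~\eqref{eq:lower}. Since $\delta$ is arbitrary, the lower bounds in Theorem~\ref{thm:main} follow.

Finally, in Case~2, the set $Z_1$ dominates $Z_1$ and all vertices outside $Z$. Adding a maximal independent set of $G[Z_j]$ for each $j\ge2$ gives a dominating set of $G$. Therefore
\[
\gamma(G)\le\frac Mg\left(1+\frac{2\rho\ln h}{h}\right)=(1+o(1))\frac{|V(G)|}{k}.
\]
Together with~\eqref{eq:lower}, this gives the lower bound in Theorem~\ref{thm:ratio}. The upper bound follows from Theorem~\ref{thm:main}, because every $k$-regular graph $G$ satisfies $\gamma(G)\ge|V(G)|/(k+1)$.
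\end{proof}

\end{document}
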